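\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zb}{\overline{\mathbb{Z}}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\tc}{\mathrm{TC}}
\newcommand{\thh}{\mathrm{THH}}
\newcommand{\tr}{\mathrm{TR}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\dq}{/^{L}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{con}[thm]{Construction}
\newtheorem{exm}[thm]{Example}

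\title{$\K$-theory of local complete intersections is even\\ up to finite flat covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We show that every quasisyntomic scheme $X$ with an ample line bundle admits a limit $Y\to X$ of finite syntomic covers such that $\K_{2i-1}(Y;\ZZ/n)=0$ for all $i,n\geq 1$.
\end{abstract}
\tableofcontents

\section{Introduction}

This paper proves a global odd vanishing theorem for algebraic $\K$-theory. The scheme may be projective, the covers are finite and flat, and all primes are treated at once. By a \emph{finite syntomic cover} we mean a finite locally free surjection whose fibers are local complete intersections.

\begin{theorem}[Theorem~\ref{thm: main in text}]\label{thm: A}
Let $X$ be a quasisyntomic scheme with an ample line bundle, for example a quasi-projective local complete intersection over a field, over $\ZZ_p$, or over $\ZZ$. Then there is a cofiltered limit $Y\to X$ of finite syntomic covers such that
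\[\K_{2i-1}(Y;\ZZ/n)=0\qquad\text{for all } i,n\geq 1.\]
Equivalently, $\K_{2i-1}(Y)$ is divisible and $\K_{2i-2}(Y)$ is torsion free for all $i\geq1$.
\end{theorem}

Thus each class in $\K_{2i-1}(X)$ becomes divisible by $n$ on some finite syntomic cover, and each torsion class in $\K_{2i-2}(X)$ dies on one. When $X$ is the spectrum of a field this last statement follows from Suslin's computation for algebraically closed fields \cite{Sus}. The theorem fails without the hypothesis on singularities (Example~\ref{exm: sharp}).

The earlier evenness theorems are local. Bhatt and Scholze proved that the odd homotopy sheaves of $\K(-;\ZZ_p)$ vanish on the quasisyntomic site of $p$-complete rings \cite[Section 14]{BS}, as conjectured in \cite{BMS}. Bhatt later asked for a more explicit description of the covers that are needed \cite[after Theorem 3.8]{BhICM}. Darrell--Riggenbach \cite{DR} and Devalapurkar--Mondal \cite{DM} proved that $\tr$ of a quasiregular semiperfect ring is even, and Andriopoulos studied $\tr^r$ in mixed characteristic \cite{And}. For affine $X$, the $p$-adic part of Theorem~\ref{thm: A} is close to what the method of \cite{BS} gives. A finite cover of a projective scheme is again projective, however, and then the higher cohomology of the \emph{even} homotopy sheaves also contributes to the odd groups. Finite covers are known to kill various kinds of cohomology \cite{HH,BhGp,BhCM}, but those results pass to normalizations, and the finite covers they produce need not be flat.

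The proof goes as follows.

Call a scheme with an ample line bundle \emph{syntomically closed} if each of its finite syntomic covers has a section. We take for $Y$ any such scheme which is a limit of finite syntomic covers of $X$. Fix a prime $p$, and let $\beta\in\K_2(Y;\ZZ_p)$ be the Bott element. We prove that the first group in
\[\K_1(Y;\ZZ/p)\xrightarrow{\ \beta\ }\K_3(Y;\ZZ/p)\xrightarrow{\ \beta\ }\K_5(Y;\ZZ/p)\xrightarrow{\ \beta\ }\cdots\]
is zero and that all of the maps are surjective.

For the first claim we use full flags to trivialize the classes of vector bundles in the fundamental groupoid of $p$-adic $\K$-theory. The dependence on the flag reduces to the case of rank two. There it is a pushforward from a divisor, and it vanishes because that divisor has all $p$-power roots.

For the second claim we pass to topological cyclic homology and to the cone over $Y$. The main step is the following structure theorem.

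\begin{theorem}[Theorem~\ref{thm: cone in text}]\label{thm: B}
Let $Y$ be syntomically closed, and let $s_0,\dots,s_d$ be sections of a line bundle $\mathcal L$ whose nonvanishing loci form an affine cover of $Y$. Put
\[R=\bigoplus_{m\in\ZZ[1/p]}H^0(Y,\mathcal L^m).\]
Then the derived $(p,s_0,\dots,s_d)$-completion of $R$ is a perfectoid ring. If $Y$ is quasisyntomic, then the $p$-completion of $R$ is quasiregular semiperfectoid.
\end{theorem}

So the cone is perfectoid along its vertex, even though $Y$ is far from reduced. Modulo $\beta$, syntomic cohomology in weights at least two vanishes on perfectoid rings, and therefore it cannot tell the punctured cone from the affine one. On the affine cone we can reduce to prototype rings as in \cite{BS} and \cite{DR}. Theorem~\ref{thm: B} itself comes from explicit covers defined by Witt vectors of length two. These play the role of torsors under Frobenius kernels of vector bundles, which exist only in characteristic $p$.

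Theorem~\ref{thm: B} has two further consequences. The first concerns the syntomic cohomology of schemes defined in \cite[Section 8.4]{BL}.

\begin{cor}\label{cor: syntomic}
Let $Y$ be quasisyntomic and syntomically closed. For all $j,w,n\geq1$ the comparison map
\[H^j_{\mathrm{syn}}(Y,\ZZ/p^n(w))\to H^j_{\text{\'et}}(Y[1/p],\mu_{p^n}^{\otimes w})\]
is an isomorphism. In particular the source is zero if $p$ is nilpotent on $Y$.
\end{cor}

The second is a global form of the theorem of \cite{DR} and \cite{DM}.

\begin{cor}\label{cor: TR}
Let $Y$ be a quasisyntomic and syntomically closed $\FF_p$-scheme. Then $\tr_{2i-1}(Y)=0$ for all $i\geq1$.
\end{cor}

\begin{rem}
Evenness in this paper refers to nonnegative degrees. We make no claim about negative $\K$-groups or about divisibility of $\K_{2i}(Y)$ for $i>0$. The covers we use are in general singular, even when $X$ is smooth.
\end{rem}

\section{The syntomic closure of a scheme}

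In this section we construct $Y$ and collect its elementary properties. All schemes are quasi-compact and quasi-separated, $\K$ is nonconnective $\K$-theory, and $\Zb$ is the ring of all algebraic integers. For a complex or spectrum $M$ we write $M/p$ for the cofiber of $p$. Derived quotients of rings are written $A\dq p$.

We call a scheme \emph{quasisyntomic} if the following holds for each prime $p$ and each affine open $\Spec A$: the $p$-power torsion of $A$ is bounded, and $\pi_j(L_{A/\ZZ}\otimes^L_AN)=0$ for all $j\geq2$ and all $A/p$-modules $N$. The $p$-completion of $A$ is then quasisyntomic in the sense of \cite{BMS}. Noetherian local complete intersections are examples \cite[Theorem 4.13]{BMS}.

\begin{con}\label{con: closure}
Let $X_0=X$ have an ample line bundle. Given $X_n$, choose a representative of each isomorphism class of its finite syntomic covers, and let $X_{n+1}$ be the fiber product of all of them over $X_n$. Put $Y=\varprojlim X_n$. A finite syntomic cover of $Y$ descends to some $X_n$, so it has a section over $X_{n+1}$. Hence $Y$ is syntomically closed.

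Since finite syntomic covers descend along limits, the cofiltered limits of such covers are stable under composition and under cofiltered limits. Thus $Y\to X$ is such a limit. In particular it is affine and flat, and $L_{Y/X}$ has Tor-amplitude in homological degrees $[0,1]$. So $Y$ is quasisyntomic if $X$ is.
\end{con}

Part (3) of the next lemma uses the covers of Bloch and Gieseker \cite{BG}. Part (4) is an arithmetic form of the slicing argument of Kresch and Vistoli \cite{KV}.

\begin{lem}\label{lem: basic}
Let $Y$ be syntomically closed.
\begin{enumerate}
\item[(1)] There is a map $Y\to\Spec\Zb$.
\item[(2)] If $N$ is a line bundle, $r\geq 1$, and $a_k\in H^0(Y,N^k)$, then $T^r+a_1T^{r-1}+\dots+a_r$ has a root in $H^0(Y,N)$.
\item[(3)] The group $\Pic(Y)$ is uniquely divisible.
\item[(4)] Let $P$ be a closed subscheme of a projective bundle over $Y$. If $P\to Y$ is syntomic with nonempty fibers of pure dimension $e$, then it has a section. In particular every vector bundle on $Y$ of constant rank has a full flag.
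\end{enumerate}
\end{lem}

\begin{proof}
Write $\Zb$ as an increasing union of rings of integers of number fields. Each inclusion is a finite syntomic cover, so (1) follows by lifting one step at a time. The scheme of roots in (2) is a finite syntomic cover of $Y$.

For (3), every $\mu_n$-torsor is a finite syntomic cover, so $\Pic(Y)$ is torsion free. The $n$-th power map on the coordinates of $\mathbb P^r_\ZZ$ is also a finite syntomic cover. Hence globally generated line bundles have $n$-th roots, and these bundles generate $\Pic(Y)$.

We prove (4) by induction on $e$, the case $e=0$ being the definition. Let $e\geq1$. By \cite[Appendix C]{TT} the family descends to a family $P_0\to Y_0$ with the same properties, where $Y_0$ is quasi-projective over $\ZZ$. Choose an immersion $P_0\to\mathbb P^r_\ZZ$ and an integer $m>\dim Y_0$. Let $\mathbb A^h_\ZZ$ be the space of forms of degree $m$. Let $Z\subseteq Y_0\times\mathbb A^h_\ZZ$ be the closed set of pairs $(y,f)$ such that $f$ vanishes on an irreducible component of the geometric fiber at $y$. Vanishing on a variety of positive dimension imposes at least $m+1$ linear conditions, so
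\[\dim Z\leq\dim Y_0+h-m-1<h.\]
The closure of the image of $Z$ in $\mathbb A^h_\ZZ$ also has dimension less than $h$, so its complement surjects onto $\Spec\ZZ$. By a theorem of Skolem, an open subset of $\mathbb A^h_\ZZ$ which surjects onto $\Spec\ZZ$ has a $\Zb$-point (see \cite{Rum}). Using (1), we get a form on $P$ which vanishes on no component of any fiber. The fibers are Cohen--Macaulay and projective, so its zero locus is syntomic over $Y$ with nonempty fibers of pure dimension $e-1$.
\end{proof}

From now on we fix a prime $p$, and each syntomically closed scheme is equipped with a map to $\Spec\Zb$.

\section{\texorpdfstring{The first $\K$-group of a syntomically closed scheme}{The first K-group of a syntomically closed scheme}}

Here we treat the lowest odd degree. No hypothesis on singularities is needed. Throughout the section $Y$ is syntomically closed, and $\widehat\K$ denotes the $p$-completion of \emph{connective} $\K$-theory.

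\begin{lem}\label{lem: geometric sum}
Let $N$ be a line bundle on $Y$, and let $N_r$ be its $p^r$-th root. For $r\gg0$ the class $\sum_{k=0}^{p^r-1}[N_r]^k$ lies in $p\K_0(Y)$.
\end{lem}

\begin{proof}
Write $N=N'\otimes (N'')^{-1}$, where $N'$ and $N''$ are each generated by $m$ sections. The roots $N'_r$ and $N''_r$ are generated by roots of these sections. The Koszul complexes then give $([N'_r]-1)^m=([N''_r]-1)^m=0$, so $([N_r]-1)^{2m}=0$ for every $r$. The class in question is congruent to $([N_r]-1)^{p^r-1}$ modulo $p$.
\end{proof}

\begin{lem}\label{lem: gysin}
Let $i:D\to Y$ be the derived zero locus of a section $s$ of a line bundle $N$. Then the image of $i_*:\pi_1\widehat\K(D)\to\pi_1\widehat\K(Y)$ lies in $p\cdot\pi_1\widehat\K(Y)$.
\end{lem}

\begin{proof}
Choose a $p^r$-th root $s_r\in H^0(Y,N_r)$ of $s$, with derived zero locus $i_r:D_r\to Y$. The $\OO_D$-module $\OO_D$ has a filtration with graded pieces $N_r^{-k}\otimes\OO_{D_r}$ for $0\leq k<p^r$. This is pulled back from the filtration by powers of the coordinate on $[\mathbb A^1/\mathbb G_m]$. By additivity,
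\[i_*(x)=\Big(\sum_{k=0}^{p^r-1}[N_r]^{-k}\Big)\cdot i_{r*}(x|_{D_r}).\]
Now apply Lemma~\ref{lem: geometric sum} to $N^{-1}$.
\end{proof}

\begin{thm}\label{thm: K1}
If $Y$ is syntomically closed, then $\K_1(Y;\ZZ/p)=0$.
\end{thm}

\begin{proof}
A connected component of $Y$ is the limit of its open and closed neighborhoods, and is again syntomically closed. By continuity of $\K$-theory we may therefore assume that $Y$ is connected.

Since full flags exist, the kernel of the rank on $\K_0(Y)$ is generated by the classes
\[[N]-1=([N_r]-1)\sum_{k=0}^{p^r-1}[N_r]^k.\]
It is $p$-divisible by Lemma~\ref{lem: geometric sum}, so $\pi_0\widehat\K(Y)=\ZZ_p$. It remains to show that $A/pA=0$, where $A=\pi_1\widehat\K(Y)$. We work in the $\mathbb E_\infty$-ring $\mathcal P=\tau_{\leq1}\widehat\K(Y)$, which we view as a groupoid with addition and multiplication. Call two paths with the same endpoints \emph{congruent} if they differ by an element of $pA$.

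\emph{Line bundles.} The map of spectra $\mathrm{pic}(Y)\to\mathrm{gl}_1(\mathcal P)$, where $\mathrm{pic}(Y)$ is the Picard groupoid of line bundles, is zero on $\pi_0$. It therefore lifts to $\Sigma A$. The group $\Pic(Y)$ is uniquely divisible and $\OO(Y)^\times$ is divisible, so the $p$-completion of $\mathrm{pic}(Y)$ is $2$-connective. As $\Sigma A$ is $p$-complete, the lift is null. We obtain paths $t_N:[N]\to1$ which are natural in isomorphisms of $N$ and satisfy $t_{N\otimes N'}=t_N\cdot t_{N'}$.

A full flag $F$ on a bundle $V$ of rank $r$ now gives a path
\[t_{V,F}:[V]\cong\sum_k[\mathrm{gr}^F_kV]\longrightarrow r\cdot 1.\]
We show by induction on $r$ that its congruence class does not depend on $F$.

\emph{Rank two.} Let $\ell,\ell'\subset V$ be line subbundles with quotients $Q,Q'$, and let $C$ be the cone of $\ell\oplus\ell'\to V$. Then $C$ is the cone of $\ell'\to Q$ and also of $\ell\to Q'$. Define paths $c,c':[C]\to0$ by $t_Q=t_{\ell'}+c$ and $t_{Q'}=t_\ell+c'$. The two paths to be compared are $t_\ell+t_{\ell'}+c$ and $t_{\ell'}+t_\ell+c'$, both starting at $[V]\cong[\ell\oplus\ell']+[C]$. The symmetry of $1+1$ is the class of the unit $-1$, which lies in $pA$ because $-1$ is a $p$-th power. So it suffices to show that $c$ and $c'$ are congruent.

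Let $N=\det V\otimes(\ell\otimes\ell')^{-1}$, and let $i:D\to Y$ be the derived zero locus of its canonical section. The two descriptions of $C$ read
\[Q\otimes i_*\OO_D\simeq C\simeq Q'\otimes i_*\OO_D.\]
This equivalence is the pushforward of an isomorphism $i^*Q\cong i^*Q'$. Indeed, everything is pulled back from $[(\mathbb P^1\times\mathbb P^1)/\mathrm{GL}_2]$, where $D$ is the diagonal and $C$ is a line bundle on it. Define $c_0:[i_*\OO_D]\to0$ by $t_\OO=t_{N^{-1}}+c_0$. Multiplicativity of $t$ gives $c=t_Q\cdot c_0$ and $c'=t_{Q'}\cdot c_0$. By the projection formula, $c$ and $c'$ therefore differ by the image under $i_*$ of the loop
\[1\xleftarrow{\ i^*t_Q\ }[i^*Q]\cong[i^*Q']\xrightarrow{\ i^*t_{Q'}\ }1\]
in $\widehat\K(D)$. This image lies in $pA$ by Lemma~\ref{lem: gysin}.

\emph{Rank $r\geq3$.} For a nonzero proper subbundle $W\subset V$, the induction hypothesis shows that all full flags through $W$ give the same congruence class $t_{V,W}$. If $W\subset W'$, then some full flag passes through both, so $t_{V,W}=t_{V,W'}$. Fix a subbundle $H$ of corank one, and let $\ell$ be any line subbundle. The pairs $(W,\ell')$, with $W\supset\ell$ of rank two and $\ell'\subset W$ of rank one, form a $\mathbb P^1$-bundle over a $\mathbb P^{r-2}$-bundle over $Y$. The condition $\ell'\subset H$ is the vanishing of the map of line bundles $\ell'\to V/H$. On each geometric fiber this map vanishes somewhere but not identically, so it cuts out a relative effective Cartier divisor which surjects onto $Y$. By Lemma~\ref{lem: basic}(4) such a pair with $\ell'\subset H$ exists over $Y$. Then
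\[t_{V,\ell}=t_{V,W}=t_{V,\ell'}=t_{V,H},\]
which is independent of $\ell$.

\emph{Conclusion.} Let $\mathcal P'$ be the Picard groupoid obtained from $\mathcal P$ by identifying congruent paths. The symmetry of $1+1$ is trivial in $\mathcal P'$, so $r\mapsto r\cdot1$ is a map of Picard groupoids $\ZZ\to\mathcal P'$. The paths $t_V$ are natural in isomorphisms. They are additive in short exact sequences, as one sees by choosing a flag through the subbundle. They thus identify the determinant functors $V\mapsto[V]$ and $V\mapsto\mathrm{rk}(V)\cdot1$ with values in $\mathcal P'$. The universal determinant functor has target $\tau_{[0,1]}\K(Y)$ \cite[Section 4]{Del}, so $\tau_{\geq0}\K(Y)\to\mathcal P'$ factors through $\ZZ$. The spectrum $\mathcal P'$ is $p$-complete, so $\widehat\K(Y)\to\mathcal P'$ factors through $\ZZ_p$. On $\pi_1$ this says that $A\to A/pA$ is zero.
\end{proof}

\section{The section ring of a syntomically closed scheme}

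This section proves Theorem~\ref{thm: B}. We first show that a complex which measures the failure of Frobenius to be an isomorphism has no higher cohomology on $Y$, even after twisting by an arbitrary vector bundle. We then read this as a statement about the vertex of the cone.

Let $Y$ be syntomically closed. Fix $\varpi\in\Zb$ with $\varpi^p=p$. Fix also a line bundle $\mathcal L$ and sections $s_0,\dots,s_d$ whose nonvanishing loci $Y_{s_k}$ form an affine cover.

\begin{con}\label{con: J}
For a $\Zb$-algebra $A$, let $\GG(A)$ be the kernel of the Frobenius on $p$-typical Witt vectors
\[F:W_2(A)\to A,\qquad F(y,z)=y^p+pz.\]
Since $V(a)x=V(aF(x))$, the ideal $\GG(A)$ is killed by $V(A)$. It is therefore an $A$-module, with $a$ acting through the Teichm\"uller lift $[a]$. The element $(\varpi,-1)\in\GG(A)$ defines an $A$-linear map
\[\iota:A\to\GG(A),\qquad\iota(e)=(\varpi e,-e^p).\]
Let $\JJ(A)$ be this two term complex, in cohomological degrees $-1$ and $0$. As $W_2$ commutes with localization, $\JJ$ is a complex of quasi-coherent sheaves on any $\Zb$-scheme. If $\varepsilon$ is a section of a line bundle $N$ and $\varepsilon^p=0$, then $[\varepsilon]=(\varepsilon,0)$ is a well defined section of $\GG\otimes N$.
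\end{con}

\begin{lem}\label{lem: key}
Let $q:N_1\oplus\dots\oplus N_n\to Q$ be a surjection from a sum of line bundles to a vector bundle on $Y$. Then every class in $H^0(Y,\JJ\otimes Q)$ is the image of a section $\sum_aq([\varepsilon_a])$ of $\GG\otimes Q$, where $\varepsilon_a\in H^0(Y,N_a)$ and $\varepsilon_a^p=0$.
\end{lem}

\begin{proof}
A class is represented by a $Q$-torsor $T$ and a map $f:T\to\GG\otimes Q$ which is equivariant along $\iota$. This pair pulls back to every $Y$-scheme. Consider the functor on $Y$-schemes
\[Y'=\Big\{(e,\varepsilon_1,\dots,\varepsilon_n)\in T\times N_1\times\dots\times N_n\ \Big|\ \varepsilon_a^p=0,\quad f(e)=\sum_aq([\varepsilon_a])\Big\}.\]
A section of $Y'$ proves the lemma, so it is enough to show that $Y'$ is a finite syntomic cover of $Y$.

This can be checked locally. We may assume that $T$ and the $N_a$ are trivial, and that the first $r$ summands map isomorphically onto $Q$. The variables $\varepsilon_b$ with $b>r$ define the finite syntomic cover $Y''=\{\varepsilon_{r+1}^p=\dots=\varepsilon_n^p=0\}$. Over $Y''$ the remaining conditions take the form
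\[[\varepsilon_a]=(y_a,z_a)+\iota(e_a),\qquad 1\leq a\leq r,\]
for certain $(y_a,z_a)\in\GG(Y'')$. The first Witt coordinate determines $\varepsilon_a$. The relation $\varepsilon_a^p=0$ follows from the displayed equation by applying $F$. The second Witt coordinate gives the only remaining equation,
\[e_a^p+\sum_{k=1}^{p-1}\frac1p\binom pk y_a^{p-k}\varpi^ke_a^k-z_a=0.\]
It is monic in $e_a$, so $Y'\to Y''$ is a finite syntomic cover.
\end{proof}

\begin{lem}\label{lem: acyclic}
For every vector bundle $E$ on $Y$ and every $j\geq1$ we have $H^j(Y,\JJ\otimes E)=0$.
\end{lem}

\begin{proof}
A class $x$ in this group vanishes on each affine $Y_{s_k}$, so it is killed by a power of each $s_k$. Hence it is killed by the inclusion of a subbundle $(s_0^m,\dots,s_d^m):E\to(E\otimes\mathcal L^m)^{d+1}$ for some $m$. By ampleness the target is in turn a subbundle of a sum of line bundles $E'$. So $x$ is the boundary of a class in $H^{j-1}(Y,\JJ\otimes E'/E)$. If $j=1$, that class lifts to $H^0(Y,\JJ\otimes E')$ by Lemma~\ref{lem: key}. If $j>1$, it is zero by induction.
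\end{proof}

\begin{con}\label{con: cone}
Choose compatible $p$-power roots of $\mathcal L$, and put
\[U=\Spec_Y\bigoplus_{m\in\ZZ[1/p]}\mathcal L^m,\qquad R=H^0(U,\OO).\]
For $\sigma\subseteq\{0,\dots,d\}$ let $s_\sigma=\prod_{k\in\sigma}s_k$. For $\sigma\neq\emptyset$ write $Y_{s_\sigma}=\Spec A_\sigma$. Its preimage in $U$ is $\Spec R[1/s_\sigma]$. By Lemma~\ref{lem: basic}(2), homogeneous elements of $R$ have compatible homogeneous $p$-power roots. In particular $R/p$ is semiperfect and $R[1/s_\sigma]\cong A_\sigma[t^{\pm1/p^\infty}]$ as graded rings.

For a complex $M$ over $\ZZ[s_0,\dots,s_d]$, let $\RG_s(M)$ be the total fiber of the cube $\sigma\mapsto M[1/s_\sigma]$, and let $M/s$ be the tensor product of $M$ with the Koszul complex on $s_0,\dots,s_d$. If one of $\RG_s(M)$, $M/s$, and the derived $(s_0,\dots,s_d)$-completion of $M$ vanishes, then so do the other two.
\end{con}

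\begin{lem}\label{lem: local cohomology}
We have $\RG_s(\JJ(R))=0$. Moreover, every element of $\GG(R)$ is a finite sum $\iota(e)+\sum_a[\varepsilon_a]$, where the $\varepsilon_a$ are homogeneous and $\varepsilon_a^p=0$.
\end{lem}

\begin{proof}
We have $W_2(A[t^{\pm1/p^\infty}])=\bigoplus_mW_2(A)[t]^m$, and $F$ sends the $m$-th summand to $At^{pm}$. Hence
\[\RG(U,\JJ)=\bigoplus_{m\in\ZZ[1/p]}\RG(Y,\JJ\otimes\mathcal L^m).\]
We must show that $\JJ(R)\to\RG(U,\JJ)$ is an equivalence. The source is obtained by taking global sections of $\JJ$ termwise, so the map is bijective on $H^{-1}$ and injective on $H^0$. By Lemma~\ref{lem: key}, with $q$ the identity of $\mathcal L^m$, each class in $H^0(U,\JJ)$ is a sum of classes $[\varepsilon_a]$. This gives surjectivity on $H^0$, and also the second claim. The higher cohomology vanishes by Lemma~\ref{lem: acyclic}.
\end{proof}

For a polynomial $\Zb$-algebra $A$, the $p$-th power map is a ring homomorphism $A/\varpi\to A/p$. By left Kan extension we get a natural map $\varphi:A\dq\varpi\to A\dq p$ for every animated $\Zb$-algebra $A$. It is an isomorphism for $A=\Zb$, and the $p$-completion $O$ of $\Zb$ is perfectoid. The next lemma is the usual tilting argument in the animated setting.

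\begin{lem}\label{lem: perfectoid}
Let $B$ be a $p$-complete animated $\Zb$-algebra such that $\varphi:B\dq\varpi\to B\dq p$ is an equivalence. Then $B$ is discrete and perfectoid.
\end{lem}

\begin{proof}
Extend $\varpi$ to a system of roots $p^\flat=(p,p^{1/p},\dots)\in O^\flat$. By base change, Frobenius induces equivalences $B\dq p^{1/p^{r+1}}\simeq B\dq p^{1/p^r}$ for all $r\geq0$. Let $B^\flat$ be the inverse limit of $B\dq p$ along Frobenius. Frobenius is surjective on $\pi_0$ and zero on higher homotopy groups \cite[Proposition 11.6]{BSWitt}. So $B^\flat$ is a discrete perfect $O^\flat$-algebra, and it is derived $p^\flat$-complete. The $r$-th term of the limit is an algebra over $O^\flat/(p^\flat)^{p^r}$, and the transition maps between the groups $\mathrm{Tor}_1^{O^\flat}(O^\flat/(p^\flat)^{p^r},O^\flat/p^\flat)$ are zero. Therefore
\[B^\flat\dq p^\flat\simeq\varprojlim_rB\dq p^{1/p^r}\simeq B\dq p.\]
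Since $L_{B^\flat/\FF_p}=0$, the projection $B^\flat\to B\dq p$ lifts uniquely to $W(B^\flat)\to B$, compatibly with $W(O^\flat)\to O$. The resulting map $W(B^\flat)\otimes^L_{W(O^\flat)}O\to B$ is an equivalence modulo $p$ by the display, hence an equivalence. Its source is a perfectoid ring \cite[Theorem 3.10]{BS}.
\end{proof}

\begin{thm}\label{thm: cone in text}
The derived $(p,s_0,\dots,s_d)$-completion $B$ of $R$ is a perfectoid ring, and
\begin{equation}\label{eqn: cotangent}
L_{R/\Zb}/(p,s)=0.
\end{equation}
If $Y$ is quasisyntomic, then the $p$-completions of $R$, $R[1/s_\sigma]$, and $A_\sigma$ are quasiregular semiperfectoid.
\end{thm}

\begin{proof}
For a $\Zb$-algebra $A$ consider the complex of $W_2(A)$-modules
\[\JJ'(A)=\big(A\xrightarrow{\ \iota\ }W_2(A)\xrightarrow{\ F\ }A\big)\]
in degrees $-1,0,1$. Suppose that $A$ is $p$-torsion free. Sending $(y,z)$ to $y$ defines a surjection from $\JJ'(A)$ to the complex $\varphi:A/\varpi\to A/p$ in degrees $0,1$. The kernel is the exact complex $A\to\iota(A)\oplus V(A)\to pA$. Resolving $R$ simplicially by polynomial algebras over $\Zb[s_0,\dots,s_d]$, we deduce that
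\[\JJ'(R)\simeq\mathrm{fib}\big(\varphi:R\dq\varpi\to R\dq p\big).\]
Here $s_k$ acts through $[s_k]$ on the left, and by $s_k$ and $s_k^p$ on the two terms on the right. Since $R/p$ is semiperfect, $F:W_2(R)\to R$ is surjective, so $\JJ(R)\simeq\JJ'(R)$. By Lemma~\ref{lem: local cohomology}, $\varphi$ becomes an equivalence after completing along $s_0,\dots,s_d$. So $B$ is perfectoid by Lemma~\ref{lem: perfectoid}.

The map $R\to B$ induces an equivalence on derived quotients by $(p,s_0,\dots,s_d)$, so $L_{B/R}/(p,s)=0$ by base change. Also $L_{B/\Zb}/p=0$, since $B$ and $O$ are perfectoid. The transitivity triangle gives \eqref{eqn: cotangent}.

Now let $Y$ be quasisyntomic. Each ring in the last claim is a $\Zb$-algebra which is semiperfect modulo $p$, so we need only check the quasisyntomic condition at $p$. It holds for $A_\sigma$, and for the ind-smooth $A_\sigma$-algebra $R[1/s_\sigma]$. The ring $R$ embeds in $\prod_kR[1/s_k]$, so its $p$-power torsion is bounded. For an $R/p$-module $N$ there is a fiber sequence
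\[\RG_s(L_{R/\ZZ}\otimes^LN)\to L_{R/\ZZ}\otimes^LN\to\RG(U,L_{U/\ZZ}\otimes^LN).\]
By \eqref{eqn: cotangent} the first term is $\RG_s(L_{\Zb/\ZZ}\otimes^L_{\Zb}N)$. Both $\Spec\Zb$ and $U$ are quasisyntomic, so the outer terms have no homotopy in degrees $\geq2$. The same then holds for the middle term.
\end{proof}

\section{The topological cyclic homology of a syntomically closed scheme}

We now deduce that the odd groups $\tc_{2i-1}(Y;\ZZ/p)$ with $i\geq2$ are multiples of the Bott element. In this section $Y$ is quasisyntomic and syntomically closed, and we keep the notation $U,R,A_\sigma,B$.

Let $S$ be a $\Zb$-algebra whose derived $p$-completion is quasiregular semiperfectoid. Write $\widehat\Delta_S$ for the Nygaard completed prismatic cohomology of that completion. Suppressing Breuil--Kisin twists, put
\[\ZZ_p(w)(S)=\mathrm{fib}\big(\varphi_w-\mathrm{can}:\mathcal N^{\geq w}\widehat\Delta_S\to\widehat\Delta_S\big),\qquad\FF_p(w)(S)=\ZZ_p(w)(S)/p.\]
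We use the following known results about such rings.
\begin{enumerate}
\item[(a)] We have $\ZZ_p(w)(S)[2w]=\tau_{[2w-1,2w]}\tc(S;\ZZ_p)$. The $j$-th graded piece of the Nygaard filtration is $\thh_{2j}(S;\ZZ_p)$, and the odd groups of $\thh(S;\ZZ_p)$ vanish. This graded piece has a natural finite filtration by the $p$-completions of $\bigwedge^aL_{S/\Zb}[-a]$ for $a\leq j$ \cite[Theorems 1.12 and 7.1]{BMS}.
\item[(b)] The group $H^0(\ZZ_p(w)(S))$ is $p$-torsion free \cite[Theorem 14.1]{BS}. So $\FF_p(w)(S)$ lies in cohomological degrees $0$ and $1$.
\item[(c)] If $P=P_0\langle x_1^{1/p^\infty},\dots,x_r^{1/p^\infty}\rangle$ for a perfectoid $O$-algebra $P_0$, then $P\to P/(x_1,\dots,x_r)$ induces a surjection on $H^1(\ZZ_p(w))$ \cite[Corollary 14.3 and Lemma 14.4]{BS}.
\item[(d)] The functor $\FF_p(w)$ commutes with filtered colimits \cite[Theorem 5.1]{AMMN}.
\item[(e)] If $S\to S'$ is surjective and induces a surjection on $\pi_1(L_{-/\Zb}/p)$, then $\widehat\Delta_S\to\widehat\Delta_{S'}$ is surjective (\cite[Lemma 14.5]{BS}, \cite[Lemma 4.1]{DR}).
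\end{enumerate}
Define $\FF_p(w)(\widehat Y)$ and $\FF_p(w)(\widehat U)$ as the limits over $\sigma\neq\emptyset$ of $\FF_p(w)(A_\sigma)$ and $\FF_p(w)(R[1/s_\sigma])$. A compatible system $\zeta$ of primitive $p$-power roots of unity gives the Bott element $\beta\in\K_2(\Zb;\ZZ_p)$. It acts on $\tc$ through the cyclotomic trace, and we write $\FF_p(w)/\beta$ for the cofiber of $\beta:\FF_p(w-1)\to\FF_p(w)$.

The first lemma is well known; compare \cite[Theorem 9.4]{BS}.

\begin{lem}\label{lem: bott perfectoid}
If $P$ is a perfectoid $O$-algebra and $w\geq2$, then $\FF_p(w)(P)/\beta=0$.
\end{lem}

\begin{proof}
Let $\nu=\zeta^{1/p}-1\in P^\flat$. Then $\FF_p(w)(P)$ is the complex $P^\flat\to P^\flat$ given by $x\mapsto x^p-\nu^{(p-1)w}x$. The trace of $\beta$ is $[\zeta]-1$ up to a unit of $\ZZ_p$ \cite{ALB}, so $\beta$ acts by $\nu$ on the first term and by $\nu^p$ on the second. For $w\geq2$ the induced maps $P^\flat[\nu]\to P^\flat[\nu^p]$ on kernels and $P^\flat/\nu\to P^\flat/\nu^p$ on cokernels are both $x\mapsto x^p$. They are bijective because $P^\flat$ is perfect.
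\end{proof}

\begin{lem}\label{lem: affine}
For $w\geq2$ the complex $\FF_p(w)(R)/\beta$ lies in cohomological degrees $\leq0$.
\end{lem}

\begin{proof}
We must show that $\beta$ maps onto $H^1(\FF_p(w)(R))$. Let $P=\Zb[u_a^{1/p^\infty},x_\varepsilon^{1/p^\infty}]$, where $a$ runs over the homogeneous elements of $R$, and $\varepsilon$ over those with $\varepsilon^p=0$. Choosing roots, we get a surjection $P\to R$ with $u_a\mapsto a$ and $x_\varepsilon^{1/p}\mapsto\varepsilon$. Let $I$ be its kernel. The map factors through the prototype ring $S=P/(x_\varepsilon)_\varepsilon$.

We claim that the $x_\varepsilon$ generate $I/(I^2+pI)$. Let $f\in I$. As $P/p$ is semiperfect, $f=F(g)$ for some $g\in W_2(P)$, and $g$ maps into $\GG(R)$. By Lemma~\ref{lem: local cohomology} there are $e\in P$ and finitely many $\varepsilon$ with
\[g-\iota(e)-\sum[x_\varepsilon^{1/p}]\in W_2(I).\]
Applying $F$ gives $f-\sum x_\varepsilon\in I^p+pI$, which proves the claim.

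Since $L_{P/\Zb}/p=0$, we have $\pi_1(L_{R/\Zb}/p)=I/(I^2+pI)$. So (e) applies to $S\to R$, and the second map in
\[H^1(\FF_p(w)(P))\to H^1(\FF_p(w)(S))\to H^1(\FF_p(w)(R))\]
is surjective. The first is surjective by (c) and (d). Every class in the first group is a multiple of $\beta$ by Lemma~\ref{lem: bott perfectoid}.
\end{proof}

For a functor $G$ from $\Zb$-algebras to spectra and an $R$-algebra $A$, let $G(A\text{ on }s)$ be the total fiber of the cube $\sigma\mapsto G(A[1/s_\sigma])$.

\begin{lem}\label{lem: excision}
The map $G(R\text{ on }s)\to G(B\text{ on }s)$ is an equivalence for $G=\FF_p(w)$ and for $G=\thh(-;\ZZ_p)$. For $w\geq2$ we have
\[\FF_p(w)(R)/\beta\simeq\FF_p(w)(\widehat U)/\beta.\]
\end{lem}

\begin{proof}
First take $G=(\bigwedge^aL_{-/\Zb})/p$, so that $G(A\text{ on }s)=\RG_s(G(A))$. For $a=0$ the map is an equivalence because $B$ is the completion of $R$. For $a\geq1$ both sides vanish, by \eqref{eqn: cotangent} and because $B$ is perfectoid. Total fibers commute with limits, so the first claim follows from (a) and the completeness of the Nygaard and Postnikov filtrations.

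The $p$-completion of each $B[1/s_\sigma]$ is perfectoid. By Lemma~\ref{lem: bott perfectoid}, $\FF_p(w)(B\text{ on }s)/\beta=0$ for $w\geq2$. The same then holds for $R$, and this is the second claim.
\end{proof}

It remains to pass from the punctured cone back to $Y$.

\begin{lem}\label{lem: retract}
For $\sigma\neq\emptyset$ the map $\thh(A_\sigma;\ZZ_p)\to\thh(R[1/s_\sigma];\ZZ_p)$ has a retraction as a map of $\thh(\Zb)$-modules in cyclotomic spectra, natural in $\sigma$.
\end{lem}

\begin{proof}
Let $\Lambda=\ZZ[1/p]$. Then $\thh(\mathbb S[\Lambda])$ is the suspension spectrum of the free loop space $\Lambda\times B\Lambda$. Its cyclotomic structure comes from the power maps on loops \cite[Lemma IV.3.1]{NS}. These preserve both the component of $0$ and its complement. Projecting to that component and collapsing it to a point therefore gives a cyclotomic map $\thh(\mathbb S[\Lambda])\to\mathbb S$.

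A $\Lambda$-graded $\Zb$-algebra $A'$ has a coaction $A'\to A'[\Lambda]$. We obtain a natural endomorphism
\[e:\thh(A')\to\thh(A')\otimes\thh(\mathbb S[\Lambda])\to\thh(A').\]
For $A'=R[1/s_\sigma]\cong A_\sigma[\Lambda]$, it is the projection onto the summand $\thh(A_\sigma)\otimes B\Lambda_+$. The space $B\Lambda$ has the mod $p$ homology of a point. So the natural composite $\thh(A_\sigma)\to\thh(A')\to\thh(A')[e^{-1}]$ is an equivalence after $p$-completion.
\end{proof}

\begin{thm}\label{thm: TC}
For $w\geq2$ the complex $\FF_p(w)(\widehat Y)/\beta$ lies in cohomological degrees $\leq0$. For $i\geq2$ the map
\[\beta:\tc_{2i-3}(Y;\ZZ/p)\to\tc_{2i-1}(Y;\ZZ/p)\]
is surjective.
\end{thm}

\begin{proof}
By (a) and Lemma~\ref{lem: retract}, $\FF_p(w)(\widehat Y)/\beta$ is a retract of $\FF_p(w)(\widehat U)/\beta$. The first claim now follows from Lemmas~\ref{lem: affine} and~\ref{lem: excision}.

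For the second, put
\[\Fil^w=\Big(\varprojlim_{\sigma\neq\emptyset}\tau_{\geq2w-1}\tc(A_\sigma;\ZZ_p)\Big)/p.\]
This filtration is complete, $\Fil^0=\tc(Y)/p$ by Zariski descent, and $\mathrm{gr}^w=\FF_p(w)(\widehat Y)[2w]$. By (b), $\Fil^0/\Fil^i$ has no homotopy above degree $2i-2$. So every class in $\tc_{2i-1}(Y;\ZZ/p)$ lifts to $\Fil^i$. The cofiber of $\beta:\Sigma^2\Fil^{i-1}\to\Fil^i$ has a complete filtration with graded pieces $(\FF_p(w)(\widehat Y)/\beta)[2w]$ for $w\geq i$. The $w$-th piece is $2w$-connective by the first claim, so the cofiber is $2i$-connective. Hence $\beta$ maps onto $\pi_{2i-1}\Fil^i$.
\end{proof}

\section{\texorpdfstring{The algebraic $\K$-theory of a syntomically closed scheme}{The algebraic K-theory of a syntomically closed scheme}}

One more lemma is needed to move from $\tc$ to $\K$-theory. It is a combination of known rigidity theorems. Write $\K^{\inf}$ for the fiber of the cyclotomic trace $\K\to\tc$. A ring is \emph{absolutely integrally closed} if every monic polynomial of positive degree over it has a root.

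\begin{lem}\label{lem: Kinf}
If $A$ is an absolutely integrally closed $\Zb$-algebra, then $\K^{\inf}(A)/(p,\beta)$ has no homotopy above degree $2$.
\end{lem}

\begin{proof}
The functor $\K^{\inf}/p$ commutes with filtered colimits \cite[Theorem G]{CMM}. We may therefore replace $A$ by the integral closure in $A$ of a finitely generated $\Zb$-subalgebra, and so assume that $A$ has finite Krull dimension. Zariski sheaves of spectra on $\Spec A$ are then hypercomplete \cite[Theorem 3.12]{CM}, so we may pass to stalks. Now $A$ is local. It is henselian with algebraically closed residue field $k$, since all monic polynomials over it split.

We have $\K_{-1}(A)=0$ for any henselian local ring \cite[Theorem 3.7]{Dr}. So $(\tau_{<0}\K(A))/p$ lies in degrees $\leq-1$, and its cofiber by $\beta$ lies in degrees $\leq2$. It remains to treat the fiber of $\tau_{\geq0}\K(A)\to\tc(A)$. If $k$ has characteristic $p$, this fiber vanishes modulo $p$ \cite[Theorem C]{CMM}. Otherwise $\tc(A)/p=0$, while $(\tau_{\geq0}\K(A))/p\simeq\K(k)/p$ \cite{Gab} and $\K_*(k;\ZZ_p)=\ZZ_p[\beta]$ \cite{Sus}. In that case the fiber modulo $(p,\beta)$ is concentrated in degree $0$.
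\end{proof}

Together with Construction~\ref{con: closure}, the next statement proves Theorem~\ref{thm: A}.

\begin{thm}\label{thm: main in text}
Let $Y$ be quasisyntomic and syntomically closed. Then $\K_{2i-1}(Y;\ZZ/n)=0$ for all $i,n\geq1$.
\end{thm}

\begin{proof}
By d\'evissage we may take $n=p$. We use induction on $i$, starting from Theorem~\ref{thm: K1}. Let $i\geq2$ and $x\in\K_{2i-1}(Y;\ZZ/p)$.

Each $A_\sigma$ is absolutely integrally closed: rescale the variable of a monic polynomial by a power of $s_\sigma$ so that the coefficients extend to $Y$, and apply Lemma~\ref{lem: basic}(2). By Lemma~\ref{lem: Kinf} and Zariski descent, $\K^{\inf}(Y)/(p,\beta)$ has no homotopy above degree $2$. Hence
\[\pi_{2i-1}\big(\K(Y)/(p,\beta)\big)\to\pi_{2i-1}\big(\tc(Y)/(p,\beta)\big)\]
is injective. The image of $x$ in the target is zero by Theorem~\ref{thm: TC}. So $x$ lies in $\beta\cdot\K_{2i-3}(Y;\ZZ/p)$, which is zero by induction.
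\end{proof}

Next we prove the two corollaries stated in the introduction.

\begin{proof}[Proof of Corollary~\ref{cor: syntomic}]
The complex $\RG_{\mathrm{syn}}(Y,\ZZ/p(w))$ is a fiber product of $\FF_p(w)(\widehat Y)$ with \'etale cohomology complexes of $\ZZ[1/p]$-schemes \cite[Section 8.4]{BL}, and $\beta$ is invertible on the latter. Its cofiber by $\beta$ is therefore $\FF_p(w)(\widehat Y)/\beta$. Its colimit along $\beta$ is $\RG_{\text{\'et}}(Y[1/p],\mu_p^{\otimes w})$ \cite[Theorem 8.5.1]{BL}. By Theorem~\ref{thm: TC}, the cofiber of the comparison map lies in cohomological degrees $\leq0$ for $w\geq1$.

The same theorem shows that $H^1_{\mathrm{syn}}(Y,\ZZ/p(w))$ is a quotient of $H^1_{\mathrm{syn}}(Y,\ZZ/p(1))=H^1_{\mathrm{fppf}}(Y,\mu_p)=0$. Both statements pass to $\ZZ/p^n$ by d\'evissage. So the comparison map is bijective for $j\geq2$, and for $j=1$ it is surjective with zero source.
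\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: TR}]
By Theorem~\ref{thm: cone in text}, $R$ is quasiregular semiperfect and $B$ is perfect. Lemma~\ref{lem: excision} gives a fiber sequence
\[\tr(B\text{ on }s)\to\tr(R)\to\tr(U).\]
For a perfect ring, $\tr$ is its ring of Witt vectors in degree $0$. So the first term has no homotopy in positive degrees, and its $\pi_0$ is the kernel of $W(B)\to\prod_kW(B[1/s_k])$. This kernel is zero, because $H^0\RG_s(B)=H^0\RG_s(R)=0$. Thus $\tr_{2i-1}(R)\to\tr_{2i-1}(U)$ is surjective for $i\geq1$. The source vanishes by \cite[Theorem 1]{DR}, and $\tr(Y)$ is a retract of $\tr(U)$ by Lemma~\ref{lem: retract}.
\end{proof}

We end by showing that the quasisyntomic hypothesis cannot be removed from Theorem~\ref{thm: A}.

\begin{exm}\label{exm: sharp}
Let $k$ be algebraically closed of characteristic $p$, and let $A=k[x_1,\dots,x_5]/(x_1,\dots,x_5)^2$ with maximal ideal $\mathfrak m$. The five elementary matrices $1+x_aE_{a,a+1}$, with indices modulo $5$, commute. They give a map $B\ZZ^5\to B\mathrm{GL}_5(A)$. The top cell of the torus splits off stably and defines a class $z\in\K_5(A)$, as in Loday's construction of symbols \cite{Lod}. Consider the Dennis trace with coefficients in $k$,
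\[\K_5(A)\to\mathrm{HH}_5(A/k;k)=\mathrm{Tor}^A_5(k,k)=\mathfrak m^{\otimes5}.\]
A product of the five $E_{a,a+1}$ has nonzero trace only when they are in cyclic order. So $z$ maps, up to signs, to the sum of the five cyclic rotations of $x_1\otimes\dots\otimes x_5$. The algebra $\mathrm{Ext}_A(k,k)$ is free on the dual classes $y_1,\dots,y_5$, and the element $\omega=[y_1,y_2]\,[y_3,[y_4,y_5]]$ pairs to $\pm1$ with this sum.

Let $A'$ be a local factor of a finite syntomic cover of $A$. The homotopy Lie algebras fit into exact sequences $\pi^j(A')\to\pi^j(A)\to\pi^{j+1}(A'/\mathfrak mA')$ \cite{Avr}. The last term vanishes for $j\geq2$, since the fiber is a complete intersection. So both factors of $\omega$ lift to $\mathrm{Ext}_{A'}(k,k)$, and $z$ has nonzero image in the $k$-vector space $\mathrm{Tor}_5^{A'}(k,k)$. Hence $z$ does not become divisible by $p$ on any finite syntomic cover.
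\end{exm}

\end{document}
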